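\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{clm}{Claim}
\renewcommand{\theclm}{\Alph{clm}}

\newcommand{\gL}{\gamma_L}
\newenvironment{unnumbered}[1]{\trivlist
\item [\hskip \labelsep {\bf #1}]\ignorespaces\it}{\endtrivlist}
\newenvironment{clmproof}[1]{\noindent\emph{Proof of Claim~\ref{#1}.} }{~$(\Box)$\par\medskip}

\begin{document}

\title{Location-Domination in Twin-Free Digraphs:\\ the Sharp Upper Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set $S$ of vertices of a digraph $D$ is locating-dominating if the sets $N^-(v)\cap S$, for $v$ outside $S$, are non-empty and pairwise distinct. Here $N^-(v)$ is the set of in-neighbors of $v$. The least size of such a set is denoted by $\gL(D)$. A digraph is twin-free if no two vertices have the same open in-neighborhood or the same closed in-neighborhood. Foucaud, Heydarshahi and Parreau [Discrete Appl. Math. 284 (2020), 42--52] proved that $\gL(D)\le\frac{4n}{5}$ for twin-free digraphs of order $n$ without sources, and it has been conjectured that the correct bound is $\frac{2n}{3}$. We prove this conjecture, and we show that equality holds exactly when every component has order~$3$. We also obtain the best possible constant for digraphs whose twin classes have any prescribed maximum sizes. The proofs use an exchange method resembling one that Foucaud and Henning developed for maximum matchings in cubic graphs.
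\end{abstract}

{\small \textbf{AMS subject classification: 05C69, 05C20}}

\section{Introduction}

A set $S$ of vertices of a digraph $D$ is \emph{dominating} if each vertex not in $S$ receives an arc from $S$. It is \emph{locating-dominating} if, moreover, no two vertices outside $S$ have the same in-neighbors in $S$. The smallest size of a locating-dominating set is the \emph{location-domination number} $\gL(D)$. Replacing every edge of a graph by two opposite arcs, we recover the parameter of the same name due to Slater~\cite{Slater}.

By a theorem of Ore~\cite{Ore}, half of the vertices suffice to dominate a graph with no isolated vertex. Location can be much more expensive, because of twins. Strengthening a conjecture of Garijo, Gonz\'alez and M\'arquez~\cite{GGM}, Foucaud and Henning~\cite{FH} conjectured that Ore's bound extends to location-domination once twins are excluded, and they proved this for cubic graphs. Their result was extended to subcubic graphs in~\cite{CHL}, and the general bounds $\frac{2n}{3}$ and $\lceil\frac{5n}{8}\rceil$ for graphs of order $n$ were obtained in~\cite{FHLS} and~\cite{BCFJM}, respectively.

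We are concerned with digraphs. The counterpart of Ore's theorem is a result of Lee~\cite{Lee}: a digraph of order $n$ without sources has a dominating set of size at most $\frac{2n}{3}$. Disjoint directed triangles attain this bound. Foucaud, Heydarshahi and Parreau~\cite{FHP} began the study of location-domination in twin-free digraphs, and they found strongly connected examples with $\gL(D)=\frac{2(n-2)}{3}$. The following conjecture originates in their work, and was taken up by Bellitto, Brosse, L\'ev\^eque and Parreau~\cite{BBLP}.

\begin{conj}[\cite{FHP}; see also \cite{BBLP}]\label{conj}
If $D$ is a twin-free digraph of order $n$ without sources, then $\gL(D)\le\frac{2n}{3}$.
\end{conj}

A twin-free digraph has at most one source, and the digraph with one vertex shows that an additive constant is needed if a source is allowed. One difficulty that does not arise in graphs is the presence of \emph{quasi-twins}, that is, vertices $u$ and $v$ with $N^-[u]=N^-(v)$. These may occur in a twin-free digraph, although no third vertex can tell them apart. To our knowledge, the strongest earlier results on Conjecture~\ref{conj} are the following.

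\begin{unnumbered}{Theorem (\cite{BBLP,FHP})}
Let $D$ be a twin-free digraph of order $n\ge2$.\\
\hspace*{0.1cm} {\rm (a) (\cite{FHP})} $\gL(D)\le\frac{4n}{5}+1$, and $\gL(D)\le\frac{4n}{5}$ if $D$ has no source.\\
\hspace*{0.1cm} {\rm (b) (\cite{FHP})} $\gL(D)\le\frac{3n}{4}$ if $D$ has no source and no quasi-twins.\\
\hspace*{0.1cm} {\rm (c) (\cite{FHP})} $\gL(D)\le\lceil\frac n2\rceil$ if $D$ is a tournament or is acyclic.\\
\hspace*{0.1cm} {\rm (d) (\cite{BBLP})} $\gL(D)\le\lceil\frac n2\rceil$ if $D$ is a connected local tournament.\\
\hspace*{0.1cm} {\rm (e) (\cite{BBLP})} $\gL(D)\le\frac{2n}{3}$ if $D$ has no quasi-twins and some vertex can reach all others.
\end{unnumbered}

Our main result proves Conjecture~\ref{conj} and identifies the extremal digraphs.

\begin{thm}\label{thm:main}
If $D$ is a twin-free digraph of order $n$ without sources, then $\gL(D)\le\frac{2n}{3}$. Equality holds if and only if every component of $D$ has order~$3$.
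\end{thm}

The inequality is a special case of a bound that allows both twins and sources. For positive integers $p$ and $q$, call a digraph \emph{$(p,q)$-bounded} if at most $p$ vertices share any one open in-neighborhood and at most $q$ vertices share any one closed in-neighborhood. The twin-free digraphs are the $(1,1)$-bounded ones.

\begin{thm}\label{thm:general}
If $D$ is a $(p,q)$-bounded digraph of order $n$ with $\sigma$ sources, then
\[
\gL(D)\le\frac{(p+q)n+\sigma}{p+q+1}.
\]
\end{thm}

We shall see that the coefficient of $n$ is best possible for all $p$ and $q$. For twin-free digraphs we obtain exact values.

\begin{cor}\label{cor}
The maximum of $\gL(D)$ over all twin-free digraphs of order $n$ is $\lfloor\frac{2n+1}{3}\rfloor$. For $n\ge4$, the maximum over those that are connected and have no source is $\lfloor\frac{2n-1}{3}\rfloor$.
\end{cor}

Our plan resembles the proof of Foucaud and Henning~\cite{FH} for cubic graphs. They start from the sets supplied by maximum matchings, and make a second extremal choice that concerns the \emph{bad pairs}, the pairs of vertices that are not located. Exchanges of single vertices then force a rigid structure around these pairs, which is organized by rooted trees. Here the role of the matching number is played by the largest number of distinct non-empty in-neighborhoods that a set induces on the vertices outside it, and that of the Tutte--Berge structure by Lemma~\ref{lem:max} below. Our second choice also differs from theirs: they minimize the number of bad pairs, whereas we spread the bad pairs over as many classes as possible. This is the step that deals with quasi-twins. Grouping vertices by their neighborhoods in a set, and counting the groups, is a tool already used in~\cite{BCFJM,FHLS,FHP,GGM}. Our tree comes from the standard proof of Bondy's theorem~\cite{Bondy}.

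Section~\ref{sec:def} fixes the notation. The proofs and the examples are in Section~\ref{sec:proof}, and Section~\ref{sec:concl} lists some open problems.

\section{Definitions and notation}\label{sec:def}

Digraphs are finite and have no loops or parallel arcs, but two opposite arcs are allowed. Throughout, $D$ is a digraph with vertex set $V$ and order $n$. We write $u\to v$ if there is an arc from $u$ to $v$. The \emph{open} and \emph{closed in-neighborhoods} of $v$ are $N^-(v)=\{u: u\to v\}$ and $N^-[v]=N^-(v)\cup\{v\}$. A \emph{source} is a vertex with no in-neighbor. Components and connectedness refer to the underlying graph. An arc \emph{enters} a set if its head is in the set and its tail is not. We abbreviate $S\cup\{v\}$ and $S\setminus\{v\}$ to $S+v$ and $S-v$.

Distinct vertices $u$ and $v$ are \emph{open twins} if $N^-(u)=N^-(v)$, and \emph{closed twins} if $N^-[u]=N^-[v]$. A vertex $w\notin\{u,v\}$ \emph{separates} $u$ and $v$ if it is an in-neighbor of exactly one of them. If there is no such vertex, then $u$ and $v$ are \emph{inseparable}. Inseparable vertices are open twins, quasi-twins or closed twins according as there are zero, one or two arcs between them. The \emph{trace} of a vertex $v$ on a set $S$ is $N^-(v)\cap S$.

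To treat domination and location together, we add an isolated dummy vertex $o\notin V$. It is not counted in $n$, it is not counted as a source, and it never belongs to a set $S\subseteq V$. The vertices that separate $v\in V$ from $o$ are precisely the in-neighbors of $v$.

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:general}}\label{sec:proof}

We first describe the sets that take the place of maximum matchings. A count then gives Theorem~\ref{thm:general}, and further exchanges settle the case of equality.

\subsection{Useful definitions and lemmas}

\noindent\textbf{Definition of the classes of a set.}
Let $S\subseteq V$. Group the vertices of $(V+o)\setminus S$ according to their traces on $S$. The groups are the \emph{classes} of $S$, and the class containing $o$ is the \emph{root class}. A vertex $w\in V$ is \emph{solitary} if $\{w\}$ is a class. A vertex \emph{splits} a class $K$ if it separates two vertices of $K$, and $W_K$ denotes the set of vertices that split $K$. No vertex of $S$ splits a class.

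\medskip
\noindent\textbf{Definition of a maximum set.}
Let $t(S)$ be the number of classes of $S$ other than the root class, and let $t=t(D)$ be the largest value of $t(S)$ over all $S\subseteq V$. We call $S$ a \emph{maximum set} if $t(S)=t$.

\begin{lem}\label{lem:t}
Every digraph $D$ satisfies $\gL(D)=n-t(D)$.
\end{lem}
\begin{proof}
If $S$ is locating-dominating, then $t(S)=n-|S|$. Conversely, given any $S\subseteq V$, let $T$ contain one vertex from each non-root class. The vertices of $T$ have distinct non-empty traces on $S$, and hence on its superset $V\setminus T$. So $V\setminus T$ is a locating-dominating set of size $n-t(S)$.
\end{proof}

If all in-degrees equal $1$, then $V\setminus T$ is locating-dominating exactly when the arcs with head in $T$ form a matching. In that case $t(D)$ is the matching number of the underlying graph.

\begin{lem}\label{lem:max}
Let $S$ be a maximum set and let $K$ be a class of $S$. Group the vertices of $K$ by their traces on $W_K$, and call the groups the \emph{blocks} of $K$.\\
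\indent{\rm (a)} A vertex that splits a class is solitary, and it splits only one class.\\
\indent{\rm (b)} $K$ has at most $|W_K|+1$ blocks. Two vertices of $K$ lie in the same block if and only if they are inseparable.\\
\indent{\rm (c)} Each block is the union of a set of pairwise open twins and a set of pairwise closed twins. If $K$ is the root class, then each block consists of pairwise open twins.
\end{lem}
\begin{proof}
(a) Adding a vertex $w$ to $S$ cuts in two every class that $w$ splits. No class disappears, except for the class $\{w\}$ when $w$ is solitary. The statement follows from $t(S+w)\le t(S)$.

(b) By (a), the set $W_K$ consists of solitary vertices, and so it is disjoint from $K$. Adding $W_K$ to $S$ destroys exactly $|W_K|$ classes and cuts $K$ into its blocks. Since $t(S\cup W_K)\le t(S)$, there are at most $|W_K|+1$ blocks. The second assertion holds because every vertex that separates two vertices of $K$ belongs to $W_K$.

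(c) No vertex of $K$ splits $K$. Hence each vertex of $K$ sends arcs either to all other vertices of $K$ or to none of them. Two inseparable vertices of the first kind are closed twins, and two of the second kind are open twins. In the root class all vertices are of the second kind, as $o$ is isolated.
\end{proof}

From now on $D$ is $(p,q)$-bounded, and $r=p+q\ge2$. By Lemma~\ref{lem:max}(c), a block of a non-root class has at most $r$ vertices. In the root class, the block containing $o$ consists of $o$ and some sources, and every other block has at most $p\le r-1$ vertices.

\medskip
\noindent\textbf{Definition of an optimal set.}
A class is \emph{large} if it is not the root class and has at least $r$ vertices. A set $S\subseteq V$ is \emph{optimal} if
\begin{itemize}
\item[(O1)] $S$ is a maximum set;
\item[(O2)] subject to (O1), $S$ has as many large classes as possible;
\item[(O3)] subject to (O1) and (O2), $|S|$ is as small as possible.
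\end{itemize}
For $r=2$, the large classes are the non-root classes that contain a bad pair.

\begin{lem}\label{lem:full}
If $S$ is optimal, then each non-root class has at most one block with $r$ vertices.
\end{lem}
\begin{proof}
Suppose that a non-root class $K$ has two such blocks, and choose $w\in W_K$ on which their traces differ. Adding $w$ to $S$ destroys the class $\{w\}$, which is not large, and cuts $K$ into two large classes. The other classes do not change, by Lemma~\ref{lem:max}(a). Thus $S+w$ is a maximum set with more large classes than $S$, contrary to (O2).
\end{proof}

\begin{lem}\label{lem:tree}
If $S$ is optimal, then $|S|\le t$. If $|S|=t$, then there is a tree $F$ whose nodes are the classes of $S$ and whose edges are labeled bijectively by $S$, such that the trace of each class is the set of labels on its path to the root class.
\end{lem}
\begin{proof}
Let $s\in S$, and suppose that no two classes have traces that differ only in $s$. Then distinct classes of $S$ lie in distinct classes of $S-s$. So $S-s$ is a maximum set with at least as many large classes as $S$, contrary to (O2) or (O3).

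We may therefore choose, for each $s\in S$, two classes whose traces differ only in $s$, and join them by an edge labeled $s$. Along a cycle of the resulting graph $F$, every label would have to occur an even number of times. As the labels are distinct, $F$ is a forest. It has $t+1$ nodes, and so $|S|\le t$, with equality only if $F$ is a tree. The last assertion follows because the root class has empty trace.
\end{proof}

\subsection{Proof of the upper bound}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:general}.}]
Let $S$ be an optimal set with root class $R$, and let $W$ be its set of solitary vertices. There are $t-|W|$ non-root classes $K$ with $|K|\ge2$. By Lemmas~\ref{lem:max} and~\ref{lem:full}, these classes and the root class satisfy
\begin{equation}\label{eq:class}
|K|\le r+(r-1)|W_K| \qquad\mbox{and}\qquad |R|-1\le\sigma+(r-1)|W_R|.
\end{equation}
By Lemma~\ref{lem:max}(a), the sets $W_K$ and $W_R$ are pairwise disjoint subsets of $W$. Using Lemma~\ref{lem:tree}, we obtain
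\begin{equation}\label{eq:count}
n\le |S|+|W|+r(t-|W|)+\sigma+(r-1)|W| = |S|+rt+\sigma\le(r+1)t+\sigma .
\end{equation}
By Lemma~\ref{lem:t}, $\gL(D)=n-t\le(rn+\sigma)/(r+1)$.
\end{proof}

This proof compares $S$ only with sets of the forms $S+w$, $S-s$ and $S\cup W_K$. Starting from any set, one can pass to such a set whenever it is better in the order given by (O1)--(O3). The process stops after $O(n^3)$ steps, and then~\eqref{eq:count} holds with $t(S)$ in place of $t$. Hence a locating-dominating set that meets the bound can be found in polynomial time.

\subsection{Proof of the main result}

It remains to analyze equality in the twin-free case. We repeat the statement for convenience.

\begin{unnumbered}{Theorem~\ref{thm:main}}
If $D$ is a twin-free digraph of order $n$ without sources, then $\gL(D)\le\frac{2n}{3}$. Equality holds if and only if every component of $D$ has order~$3$.
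\end{unnumbered}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}.}]
The inequality is Theorem~\ref{thm:general} with $p=q=1$ and $\sigma=0$. A single vertex gives only one non-empty trace, so a locating-dominating set contains at least two vertices of each component of order~$3$. Thus equality holds if all components have order~$3$.

Conversely, suppose that $\gL(D)=\frac{2n}{3}$, that is, $n=3t$. Let $S$ be an \emph{arbitrary} optimal set, with root class $R$ and set of solitary vertices $W$. Unless another set is named, all terms refer to $S$. Equality holds throughout~\eqref{eq:class} and~\eqref{eq:count}, with $r=2$, and this has three consequences.
\begin{itemize}
\item We have $|S|=t$, so the tree $F$ of Lemma~\ref{lem:tree} exists.
\item Every solitary vertex splits a class.
\item If $K$ is large or $K=R$, then $K$ has exactly $|W_K|+1$ blocks. A large class has exactly one block of size~$2$, and all other blocks have size~$1$.
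\end{itemize}
We root $F$ at $R$ and identify its edges with their labels. The traces of two classes differ exactly in the edges of the path between them. We denote by $P_K$ the path from $R$ to $K$.

The block of size $2$ in a large class $K$ is a pair of quasi-twins. We write it as $\{a_K,b_K\}$, where $N^-[a_K]=N^-(b_K)$, and call it the \emph{core} of $K$. The core of $R$ is $\{o\}$, and we put $b_R=o$. The other vertices of the large classes and of $R$ are \emph{loose}. Each of these classes $K$ has exactly $|W_K|$ loose vertices.

We shall often use the following remark. If $t+1$ non-empty sets of vertices lie in distinct classes of a set $S'$, then $S'$ is a maximum set, and every other vertex outside $S'$ joins one of these classes.

\begin{clm}\label{c:loose}
There is a bijection $w\mapsto z(w)$ from the solitary vertices to the loose vertices such that, if $z(w)$ lies in the class $K$, then $w$ separates $z(w)$ from all other vertices of $K$, and $w$ is the only vertex that separates $z(w)$ from $b_K$.
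\end{clm}
\begin{clmproof}{c:loose}
Let $w$ split $K$. It cuts $K$ into two parts, one of which contains the core. If the other part had two or more vertices, then $S+w$ would be a maximum set with more large classes than $S$. So that part is a single loose vertex $z(w)$. Every loose vertex of $K$ is separated from $b_K$ by some $w\in W_K$, and then it equals $z(w)$. As $K$ has $|W_K|$ loose vertices, this vertex $w$ is unique.
\end{clmproof}

We call $z(w)$ the \emph{partner} of $w$. Our first exchange moves a solitary vertex into $S$.

\begin{clm}\label{c:rotate}
Let $w$ be solitary and let $x$ be an edge of $F$ incident with $\{w\}$. Then $S_1=S+w-x$ is optimal and has the same cores as $S$. Its solitary vertices are those of $W-w+z(w)$, and the partner of $z(w)$ with respect to $S_1$ is $x$.
\end{clm}
\begin{clmproof}{c:rotate}
The classes of $S+w$ arise from those of $S$ by deleting $\{w\}$ and detaching $z(w)$ from its class. The only two classes of $S$ whose traces differ just in $x$ are the ends of $x$, and one of these is $\{w\}$. Hence the classes of $S+w$ remain distinct when $x$ is removed. So $S_1$ is a maximum set, and $x$ joins one of these classes. Every large class keeps its core, and so by (O2) the vertex $x$ does not join a solitary vertex. As $|S_1|=|S|$, the set $S_1$ is optimal. Its cores and solitary vertices are as stated, and $x$ is loose for $S_1$. Each $w'\in W-w$ still separates $z(w')$ from the core of its class, so it keeps its partner. By Claim~\ref{c:loose} for $S_1$, the partner of $z(w)$ is $x$.
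\end{clmproof}

Our second exchange moves a vertex of a core into $S$. Let $K$ be large. The vertex $a_K$ splits no class, so for each class $L$ it sends arcs to all vertices of $L-a_K$ or to none. In the first case we say that $a_K$ \emph{covers} $L$. An edge of $F$ is a \emph{$K$-edge} if $a_K$ covers exactly one of its ends. Since $a_K$ covers $K$ but not $R$, the path $P_K$ contains a $K$-edge.

\begin{clm}\label{c:swap}
Let $K$ be large and let $s$ be a $K$-edge. Then $S'=S+a_K-s$ is a maximum set. Its classes arise from those of $S$ by deleting $a_K$ from $K$ and adding $s$ to a class $L$, where $L$ is large or $L=R$. Moreover, one of the following holds.\\
\indent{\rm (a)} $L=K$, the vertex $s$ is inseparable from $b_K$, and $s$ is not on $P_K$.\\
\indent{\rm (b)} $L$ is large, and $s$ is inseparable from a loose vertex of $L$.\\
\indent{\rm (c)} $|K|=2$, $L\ne K$, and $s$ is separated from $b_L$ by $b_K$ and by no other vertex outside $W$.
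\end{clm}
\begin{clmproof}{c:swap}
The two ends of $s$ are told apart by $a_K$, and any other two classes are told apart by $S-s$. Hence $S'$ is a maximum set, and $s$ joins some class $L$. Each $w\in W$ still splits the class containing $z(w)$, so it is solitary for $S'$ by Lemma~\ref{lem:max}(a). Thus $L$ is large or $L=R$. Let $L'=L-a_K+s$.

Suppose first that $s$ is inseparable from a vertex of $L-a_K$. The blocks of $S'$ have size at most $2$, and size $1$ in the root class. So either (b) holds, or $L=K$ and $s$ is inseparable from $b_K$. In the latter case, if $s$ were on $P_K$, then $s\to b_K$. The set $N^-[s]$ would then equal $N^-[b_K]$ or $N^-(b_K)=N^-[a_K]$, which is impossible as $D$ is twin-free. So (a) holds.

Otherwise $L'$ has $|W_L|+2$ blocks. By Lemma~\ref{lem:max}, it is split by a vertex outside $W_L$ that is solitary for $S'$. The vertices of $W\setminus W_L$ already split other classes. So this vertex is $b_K$, and $|K|=2$ and $L\ne K$. As $b_K$ does not split $L$, it separates $s$ from $b_L$. Any other vertex that does so is solitary for $S'$, and hence lies in $W$. So (c) holds.
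\end{clmproof}

\begin{clm}\label{c:two}
Every large class has exactly two vertices.
\end{clm}
\begin{clmproof}{c:two}
Suppose that $K$ is large and $|K|\ge3$. Write $a=a_K$ and $b=b_K$, and let $s$ be any $K$-edge on $P_K$. Then Claim~\ref{c:swap}(b) holds, so $s$ is inseparable from a loose vertex $z=z(w)$ of a large class. The set $S+a-s+w$ is a maximum set, and $\{s,z\}$ is one of its large classes. Every large class of $S$ other than $K$ keeps its core. By (O2), the set $K\setminus\{a,z\}$ therefore has only one vertex, which means that $K=\{a,b,z\}$. Since $s$ is on $P_K$, we have $s\to z$, and so $N^-[s]=N^-(z)$. As $D$ is twin-free, this determines $s$. Thus $s$ is the only $K$-edge on $P_K$.

Let $x$ be the edge joining $\{w\}$ to its parent. By Claims~\ref{c:loose} and~\ref{c:rotate}, there is a class $M$, large or equal to $R$, such that $z$ is the only vertex separating $x$ from $b_M$. Also $x\ne s$, because $x$ and $z$ lie in different classes of $S+w-x$, while $s$ and $z$ are inseparable.

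We show that $S_2=(S\cup\{a,w\})\setminus\{s,x\}$ is a maximum set. The $t+1$ classes of $S\cup\{a,w\}$ arise from those of $S$ by deleting $\{w\}$ and replacing $K$ by $\{b\}$ and $\{z\}$. The last two are told apart by $w$. Any other two can merge in $S_2$ only if the corresponding nodes of $F$ are joined by a path with all its edges in $\{s,x\}$. Neither end of this path is $\{w\}$. So either the path is the edge $s$, or it consists of $x$ and $s$ and has middle node $\{w\}$. In the second case $s$ joins $\{w\}$ to a child, so $x$ lies on $P_K$ and is not a $K$-edge. In both cases the path contains exactly one $K$-edge, and so its ends are told apart by $a$. Hence $S_2$ is a maximum set.

None of $x$, $b_M$, $s$ and $z$ lies in $S_2$. So $x$ and $b_M$ share a class of $S_2$, and $z$ splits this class. But $z$ is not solitary for $S_2$, since it shares a class with $s$. This contradicts Lemma~\ref{lem:max}(a).
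\end{clmproof}

\begin{clm}\label{c:triangle}
If $w$ is solitary, then $\{w\}$ is a leaf of $F$, joined to $R$ by an edge $x$, and
\[
N^-(z(w))=\{w\},\qquad N^-(x)=\{z(w)\},\qquad N^-(w)=\{x\}.
\]
\end{clm}
\begin{clmproof}{c:triangle}
By Claim~\ref{c:two}, all loose vertices lie in the root class. So by Claim~\ref{c:loose}, a solitary vertex is the only in-neighbor of its partner, and this is true for every optimal set. In particular $N^-(z)=\{w\}$, where $z=z(w)$. By Claim~\ref{c:rotate}, every edge $x$ at $\{w\}$ satisfies $N^-(x)=\{z\}$. As $D$ is twin-free, there is only one such edge. The trace of $z$ on $S_1=S+w-x$ is $\{w\}$, so $w$ is an edge at $\{z\}$ in the tree of $S_1$. Applying Claim~\ref{c:rotate} to $S_1$ gives $N^-(w)=\{x\}$. Hence $x$ joins $\{w\}$ to $R$.
\end{clmproof}

For a large class $K$, let $s_K$ be the edge joining $K$ to its parent. The set $V$ is now partitioned into the directed triangles of Claim~\ref{c:triangle}, which no arc enters, and the triples $\{s_K,a_K,b_K\}$. The last two claims show that no arc enters these triples either.

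\begin{clm}\label{c:parent}
Let $K$ be large. Then $a_K$ covers exactly those classes whose trace contains $s_K$. Moreover, $b_K\in N^-(s_K)\subseteq W+b_K$.
\end{clm}
\begin{clmproof}{c:parent}
By Claim~\ref{c:two}, case (b) of Claim~\ref{c:swap} never occurs. Let $s$ be a $K$-edge on $P_K$. Then case (c) holds for $K$ and $s$, with some class $L$. Suppose that $s$ is also a $K'$-edge for a large class $K'\ne K$, and let $M$ be the class that Claim~\ref{c:swap} gives for $K'$ and $s$. In both of the cases (a) and (c), no vertex outside $W+b_{K'}$ separates $s$ from $b_M$. As $b_K$ separates $s$ from $b_L$, we have $M\ne L$. But no vertex of $S+a_K-s$ separates $s$ from $b_M$, so $s$ joins $M$ rather than $L$, a contradiction. Thus a $K$-edge on $P_K$ is not a $K'$-edge for any $K'\ne K$.

By Claim~\ref{c:triangle}, all nodes of $P_K$ other than $R$ are large. It follows by induction on the length of $P_K$ that $s_K$ is a $K$-edge. Indeed, every other edge of $P_K$ is $s_{K'}$ for a proper ancestor $K'$ of $K$. It is a $K'$-edge by induction, and hence is not a $K$-edge.

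Consequently, no edge $s_{K'}$ with $K'\ne K$ is a $K$-edge. The remaining edges of $F$ join $R$ to solitary vertices, and $a_K$ covers neither end of such an edge, by Claim~\ref{c:triangle}. So $s_K$ is the only $K$-edge. Since $a_K$ does not cover $R$, the first assertion follows.

Now form $S^*$ from $S$ by replacing $s_K$ with $a_K$ for all large classes $K$ at once. By the first assertion, the vertex $o$, the vertices $b_K$ and the vertices of $W$ have distinct traces on $S^*$. So $S^*$ is a maximum set. For each large $K$, let $L(K)$ be the class given by Claim~\ref{c:swap}(c) for $K$ and $s_K$. Then $s_K$ and $b_{L(K)}$ share a class of $S^*$, and $b_K$ splits this class. By Lemma~\ref{lem:max}(a), the vertex $b_K$ is solitary for $S^*$, for every large $K$. Since $b_{L(K)}$ shares its class with $s_K$, the class $L(K)$ is not large. Hence $b_{L(K)}=o$, and Claim~\ref{c:swap}(c) becomes the second assertion.
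\end{clmproof}

\begin{clm}\label{c:closed}
If $K$ is large, then $N^-(s_K)=\{b_K\}$, $N^-(a_K)=\{s_K\}$ and $N^-(b_K)=\{s_K,a_K\}$.
\end{clm}
\begin{clmproof}{c:closed}
Let $w\in W$, and let $S_1=S+w-x$ be the optimal set of Claim~\ref{c:rotate}. It has the same large classes and the same triangles as $S$. In its tree, $w$ is the edge to the leaf $\{z(w)\}$, and so $w\notin N^-(a_K)$. In the same tree, $s_K$ joins some large class to its parent. By Claim~\ref{c:parent} for $S_1$, the vertex $s_K$ has no in-neighbor in $S_1$, and so $w\notin N^-(s_K)$. Hence, for every large $K$, we have $N^-(s_K)=\{b_K\}$ and $N^-(a_K)\cap W=\emptyset$.

Let $T=W\cup\{s_L: L\mbox{ is large}\}$, so that $|T|=t$. Each vertex of $T$ has exactly one in-neighbor. These in-neighbors are distinct, and each of them is a vertex $b_L$ or an edge of $F$ at a solitary vertex. By Lemma~\ref{lem:t}, the complement of $T+a_K$ is not locating-dominating. Therefore $N^-(a_K)\setminus T$ is empty or consists of one of these in-neighbors. In particular, no vertex $a_L$ is an in-neighbor of $a_K$. By Claim~\ref{c:parent}, neither is any $s_L$ with $L\ne K$. By Claim~\ref{c:triangle}, the path $P_K$ contains no edge at a solitary vertex. It follows that $N^-(a_K)$ is either $\{s_K\}$, or $\{s_K,b_L\}$ for a large class $L\ne K$.

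In the second case, let $T'=T-s_L+a_K+a_L$, and consider traces on $V\setminus T'$. The vertices of $T-s_L$ keep their single in-neighbors, the trace of $a_K$ is $\{b_L\}$, and $a_L$ is the only vertex of $T'$ whose trace contains $s_L$. So $V\setminus T'$ is a locating-dominating set of size $n-t-1$, a contradiction. Hence $N^-(a_K)=\{s_K\}$, and $N^-(b_K)=N^-[a_K]=\{s_K,a_K\}$.
\end{clmproof}

By Claims~\ref{c:triangle} and~\ref{c:closed}, the set $V$ is partitioned into connected triples, none of which is entered by an arc. These triples are the components of $D$.
\end{proof}

The proof also shows that each component of an extremal digraph is a directed triangle, or a directed triangle together with the reverse of one of its arcs.

\subsection{Tight examples}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor}.}]
A twin-free digraph has at most one source, so the first upper bound follows from Theorem~\ref{thm:general}. It is attained by $\lfloor n/3\rfloor$ disjoint directed triangles, together with an isolated vertex if $n\equiv1\pmod 3$ and an isolated arc if $n\equiv2\pmod3$.

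The second upper bound follows from Theorem~\ref{thm:main}. To attain it, write $n=3k+j$ with $j\in\{0,1,2\}$. Take $k$ disjoint cyclically ordered triples, and let $v^-$ denote the predecessor of $v$ in its triple. Join these $3k$ vertices by all possible arcs except the arcs $v^-\to v$. If $j\ge1$, add a vertex $a$ joined to all of them in both directions. If $j=2$, add also a vertex $b$ that receives an arc from every other vertex and sends none.

Let $U$ be the set of all vertices other than $b$. Then $N^-(v)=U\setminus\{v,v^-\}$ for $v$ in a triple, $N^-(a)=U-a$ and $N^-(b)=U$. So the digraph is twin-free and connected, and it has no source. Let $S$ be locating-dominating. Outside $S$, the vertices $a$ and $b$, and all vertices $v$ with $v^-\notin S$, have the same trace $U\cap S$. Hence at most one of them lies outside $S$. Each triple contains at most one vertex $v\notin S$ with $v^-\in S$. Therefore $|S|\ge n-k-1=\lfloor\frac{2n-1}{3}\rfloor$.
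\end{proof}

For $j\in\{0,1\}$ these connected examples are strongly connected.

We next show that the coefficient in Theorem~\ref{thm:general} is also best possible when $r=p+q\ge3$. For $1\le i\le k$, take a set $A_i$ of $q$ vertices, a set $B_i$ of $p$ vertices and a vertex $s_i$, all disjoint, and let $A$ be the union of the sets $A_i$. Each vertex of $A$ sends arcs to all other vertices, $s_i$ sends arcs to all vertices of $A_i\cup B_i$, and each vertex of $B_i$ sends an arc to $s_i$. The only twins lie within a set $A_i$, within a set $B_i$ or, when $p=1$ and hence $q\ge2$, within a pair $B_i+s_i$ of closed twins. So the digraph is $(p,q)$-bounded, and it has no source.

The vertices of $A_i\cup B_i$ are pairwise inseparable, so a locating-dominating set $S$ omits at most one of them. If $S$ also omits $s_i$, then the omitted vertex of $A_i\cup B_i$ has trace $A\cap S$. This can happen for at most one index $i$. Thus $|S|\ge n-k-1=\frac{rn}{r+1}-1$.

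Finally, Ore's bound can be proved by finding two disjoint dominating sets, and the corresponding question for location in graphs is stated in~\cite{BCFJM}. By analogy, one might hope to deduce Conjecture~\ref{conj} from the existence of three locating-dominating sets with no common vertex. No fixed number of sets suffices.

\begin{prop}\label{prop}
For every $k\ge1$ there is a twin-free digraph $D_k$ without sources in which any $k$ locating-dominating sets have a common vertex.
\end{prop}
\begin{proof}
Let $D_1$ be a directed triangle. Given $D_k$, choose $j$ with $2^j\ge k+1$, and take $j$ disjoint copies of $D_k$, with vertex set $X$ in total. For each non-empty $Y\subseteq X$ that is not already an open in-neighborhood, add a new vertex with open in-neighborhood $Y$. The resulting digraph $D_{k+1}$ is twin-free, has no source, and has order $2^{|X|}-1$.

Suppose that $S_1,\ldots,S_{k+1}$ are locating-dominating sets of $D_{k+1}$ with no common vertex. No arc enters a copy of $D_k$, so each $S_i$ meets each copy in a locating-dominating set of that copy. Thus each copy has a vertex common to the $k$ sets other than $S_i$, and this vertex is not in $S_i$. Hence $|S_i\cap X|\le|X|-j$. All in-neighborhoods are contained in $X$, so at most $2^{|X|-j}-1$ vertices lie outside $S_i$. The complements of the $k+1$ sets therefore cover fewer than $2^{|X|}-1$ vertices, a contradiction.
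\end{proof}

\section{Conclusion}\label{sec:concl}

Theorem~\ref{thm:main} shows that Lee's bound for domination remains valid for location-domination in twin-free digraphs. The following questions are not answered here.

\medskip
\noindent\textbf{Problem~1.} For $n\ge4$ with $n\not\equiv2\pmod3$, our results show that the maximum of $\gL$ over strongly connected twin-free digraphs of order $n$ is $\lfloor\frac{2n-1}{3}\rfloor$. For large $n\equiv2\pmod3$, is it $\frac{2n-1}{3}$ or $\frac{2n-4}{3}$? The directed $5$-cycle attains the first value, and the examples of~\cite{FHP} attain the second.

\medskip
\noindent\textbf{Problem~2.} Both extremal components contain a directed triangle. What is the best coefficient of $n$ for twin-free digraphs with no directed cycle of odd length? For acyclic digraphs it is $\frac12$, by~\cite{FHP}.

\medskip
\noindent\textbf{Problem~3.} For $p+q\ge3$, describe the digraphs that attain equality in Theorem~\ref{thm:general}.

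\begin{thebibliography}{99}

\bibitem{BBLP} T. Bellitto, C. Brosse, B. L\'ev\^eque and A. Parreau. Locating-dominating sets in local tournaments. \textit{Discrete Appl. Math.} \textbf{337} (2023), 14--24. arXiv:2109.03102.

\bibitem{Bondy} J. A. Bondy. Induced subsets. \textit{J. Combin. Theory Ser. B} \textbf{12} (1972), 201--202.

\bibitem{BCFJM} N. Bousquet, Q. Chuet, V. Falgas-Ravry, A. Jacques and L. Morelle. A note on locating-dominating sets in twin-free graphs. arXiv:2405.18162 (2024).

\bibitem{CHL} D. Chakraborty, A. Hakanen and T. Lehtil\"a. The $n/2$-bound for locating-dominating sets in subcubic graphs. arXiv:2406.19278 (2024).

\bibitem{FH} F. Foucaud and M. A. Henning. Location-domination and matching in cubic graphs. \textit{Discrete Math.} \textbf{339} (2016), 1221--1231.

\bibitem{FHLS} F. Foucaud, M. A. Henning, C. L\"owenstein and T. Sasse. Locating-dominating sets in twin-free graphs. \textit{Discrete Appl. Math.} \textbf{200} (2016), 52--58.

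\bibitem{FHP} F. Foucaud, S. Heydarshahi and A. Parreau. Domination and location in twin-free digraphs. \textit{Discrete Appl. Math.} \textbf{284} (2020), 42--52. arXiv:1910.05311.

\bibitem{GGM} D. Garijo, A. Gonz\'alez and A. M\'arquez. The difference between the metric dimension and the determining number of a graph. \textit{Appl. Math. Comput.} \textbf{249} (2014), 487--501.

\bibitem{Lee} C. Lee. Domination in digraphs. \textit{J. Korean Math. Soc.} \textbf{35} (1998), 843--853.

\bibitem{Ore} O. Ore. \emph{Theory of Graphs}. Amer. Math. Soc. Colloq. Publ. \textbf{38}, Providence, RI, 1962.

\bibitem{Slater} P. J. Slater. Dominating and reference sets in a graph. \textit{J. Math. Phys. Sci.} \textbf{22} (1988), 445--455.

\end{thebibliography}
\end{document}
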